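\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\lc}{H}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Length of local cohomology modules]{A direct computation of the $D$-module and $F$-module length of local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a radical equidimensional ideal of height $h$ in a ring $R$ of polynomials or power series over a field of characteristic $p>0$. Katzman, Ma, Smirnov, and Zhang determined the $D$-module length of $\lc^h_I(R)$ when $R/I$ is $F$-rational away from the origin, and its $F$-module length when $R/I$ is $F$-pure and quasi-Gorenstein. We give a short proof of their theorem, over an arbitrary field, from local duality and the flatness of Frobenius. It does not use Blickle's theorem on the intersection homology $D$-module, Lyubeznik's finite length theorems, test elements, or anti-nilpotence.
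\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Over a ring $R$ of polynomials or power series with coefficients in a field $k$ of characteristic $p$, a local cohomology module $\lc^j_I(R)$ carries two additional structures. It is a module over the ring $D(R,k)$ of $k$-linear differential operators, and it is an $F$-module (both notions are recalled in \S\ref{sec:prelim}). Lyubeznik \cite{Lyu97} proved that its length is finite in both categories. The main theorem of Katzman, Ma, Smirnov, and Zhang \cite[Theorem 1.1]{KMSZ18} computes these lengths in two situations. The purpose of this paper is to give a simpler proof of that theorem.

\begin{theorem}[Theorems \ref{thm:isolated} and \ref{thm:Fpure}]\label{thm:main}
Fix a field $k$ of characteristic $p>0$. Let $R$ be $k[[x_1,\dots,x_n]]$ or $k[x_1,\dots,x_n]$, and put $\m=(x_1,\dots,x_n)$. Let $I$ be an ideal, homogeneous in the polynomial case, such that $A=R/I$ is reduced and equidimensional, with dimension $d\geq1$ and with $c$ minimal primes.
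\begin{enumerate}
\item Suppose that $A_P$ is $F$-rational for every prime $P\neq\m$ of $A$. Then
\[
l_{D(R,k)}(\lc^{n-d}_I(R))=c+\dim_k(\lc^d_\m(A))_s=c+\dim_k(0^*_{\lc^d_\m(A)})_s.
\]
For separably closed $k$, this number is also the length of $\lc^{n-d}_I(R)$ as an $F_R$-module, an $F_R^e$-module, an $F^\infty_R$-module, and a $D_R$-module.
\item Suppose that $A$ is $F$-pure and quasi-Gorenstein. Then the number of special primes of $\lc^d_\m(A)$ equals $l_{F_R}(\lc^{n-d}_I(R))$.
\end{enumerate}
\end{theorem}

In \cite{KMSZ18} the term $c$ in (1) comes from Blickle's description of the intersection homology $D$-module \cite{Bli04}. That description depends on the finite length theorems of \cite{Lyu97} and on Smith's characterization of $0^*_{\lc^d_\m(A)}$, which uses test elements \cite{Smi97}. The other term comes from Lyubeznik's corank formula, combined with the structure of $D$-modules and $F$-modules supported at $\m$. Part (2) is deduced from Ma's anti-nilpotence theorem \cite{Ma14} and from results of Sharp \cite{Sha07} and Enescu and Hochster \cite{EH08}. The related work known to us has the same foundations. Bitoun's formula for hypersurfaces \cite{Bit20} uses Blickle's results, and Hunter and Witt \cite{HW26} use Theorem \ref{thm:main} to see that their explicit filtration for diagonal hypersurfaces is a composition series.

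Our proof quotes none of these results. Besides the basic definitions, it needs the flatness of Frobenius \cite{Kun69} and textbook facts on injective modules, Matlis duality, and local duality \cite[Chapter 3]{BH}. The idea for (1) is as follows. Let $\omega\subseteq\lc^{n-d}_I(R)$ be the canonical module of $A$, and let $E=\lc^n_\m(R)$. A basis of the stable part $(\lc^d_\m(A))_s$ is a map $\omega\to E^\sigma$, and we extend it by an explicit formula to a $D(R,k)$-linear surjection $\lc^{n-d}_I(R)\to E^\sigma$. We then show that the kernel lies in every $D(R,k)$-submodule of full support. By duality, this comes down to the stabilization of one descending chain in an Artinian module. It follows formally that the kernel is a direct sum of $c$ simple modules. For (2), the same duality identifies $F$-submodules with special ideals, and a comparison of two annihilators takes the place of anti-nilpotence.

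Several of the devices we use come from earlier work. Lemma \ref{lem:duality} is the elementary computation underlying the functor of \cite[\S4]{Lyu97}. The projections $\pi_\alpha$ in Claim \ref{claim:minimal} are a concrete form of Frobenius descent, as used in \cite{AMBL05} and \cite{BS16}. Descending chains like the one in Lemma \ref{lem:key} are familiar from the theory of $F$-rational rings. Over algebraically closed fields, Switala and Zhang \cite{SZ19} related the stable part to $F$-module surjections onto powers of $E$. We also need the Hartshorne--Speiser--Lyubeznik lemma, and we include Gabber's short proof of it.

Section \ref{sec:prelim} fixes notation and proves three general lemmas. Part (1) of Theorem \ref{thm:main} is proved in Section \ref{sec:isolated} and part (2) in Section \ref{sec:Fpure}. These two sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

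We keep the notation of Theorem \ref{thm:main} and refer to the polynomial case as the \emph{graded case}. Let $P_1,\dots,P_c$ be the minimal primes of $I$; they all have height $h=n-d$. We write $q=p^e$ and
\[
\cH=\lc^h_I(R),\qquad H=\lc^d_\m(A),\qquad E=\lc^n_\m(R).
\]
The natural Frobenius action on each of these modules is denoted by $f$.

\subsection*{$D$-modules}
Let $D_R$ be the ring of all differential operators on $R$, and let $D=D(R,k)$ be the subring of $k$-linear ones. Each element of $D_R$ is $R^q$-linear for $q\gg0$. The ring $R$ is free over $k[[x_1^q,\dots,x_n^q]]$, respectively $k[x_1^q,\dots,x_n^q]$, on the monomials $x^\alpha$ with $0\leq\alpha_i<q$, and every endomorphism of this free module belongs to $D$. We write $\pi_\alpha$ for the endomorphism that sends $x^\alpha$ to $1$ and the other basis monomials to $0$.

The divided power derivatives of the socle element $(x_1\cdots x_n)^{-1}$ of $E$ are, up to sign, all the inverse monomials. So the socle generates $E$ over $D$. It is one-dimensional, lies in every nonzero submodule, and is preserved by endomorphisms. Hence $E$ is a simple $D$-module and $\Hom_D(E,E)=k$.

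\subsection*{$F$-modules}
Let $F$ denote base change along the Frobenius map of $R$. It is exact \cite{Kun69}. An \emph{$F$-module} is an $R$-module $M$ with an isomorphism $F(M)\cong M$. For $M=\cH$ and $M=E$ the isomorphism is $r\otimes z\mapsto rf(z)$.

For a submodule $N\subseteq\cH$ we identify $F^e(N)$ with the submodule generated by $f^e(N)$. This operation commutes with finite intersections and ascending unions. A linear map $\eta\colon N\to E$ induces a linear map
\[
F^e(\eta)\colon F^e(N)\to E,\qquad \sum r_if^e(z_i)\mapsto\sum r_if^e(\eta(z_i)),
\]
whose kernel is $F^e(\ker\eta)$. One calls $N$ an \emph{$F^e$-submodule} if $F^e(N)=N$, and an \emph{$F^\infty$-submodule} if this holds for some $e\geq1$.

An $R^q$-linear differential operator $\delta$ acts on $\cH$ and $E$ by
\begin{equation}\label{eq:action}
\delta\Big(\sum r_if^e(z_i)\Big)=\sum\delta(r_i)f^e(z_i),
\end{equation}
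as one sees on the \v{C}ech complex (cf.\ \cite[\S5]{Lyu97}). Thus $F^\infty$-submodules are $D_R$-submodules, and
\begin{equation}\label{eq:lengths}
l_{F_R}(\cH)\leq l_{F^e_R}(\cH)\leq l_{F_R^\infty}(\cH)\leq l_{D_R}(\cH)\leq l_{D}(\cH).
\end{equation}

\subsection*{$A\{f\}$-modules}
An \emph{$A\{f\}$-module} is an $A$-module $M$ with a Frobenius action, that is, an additive map $f$ satisfying $f(rz)=r^pf(z)$. A submodule $V$ is \emph{$f$-stable} if $f(V)\subseteq V$. An element is \emph{nilpotent} if some power of $f$ kills it. The annihilators of the $f$-stable submodules are the \emph{special ideals} of $M$, and the prime ones are the \emph{special primes}.

The \emph{stable part} of $M$ is $M_s=\bigcap_e k\langle f^e(M)\rangle$, where the brackets denote the $k$-span. If $M$ has finite length, then $M_s=k\langle f^e(M)\rangle$ for $e\gg0$, and so $f(M_s)$ spans $M_s$.

The next lemma is due to Hartshorne and Speiser \cite{HS77} and Lyubeznik \cite[Proposition 4.4]{Lyu97}. The proof is a dual form of Gabber's argument \cite{Gab04}; see also \cite{BB11}.

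\begin{lemma}\label{lem:HSL}
Let $M$ be an Artinian module with a Frobenius action $f$ over a complete Noetherian local ring of characteristic $p$. Then a single power $f^a$ kills all nilpotent elements of $M$.
\end{lemma}

\begin{proof}
Put $M_e=\ker f^e$. The identity $f(gz)=g^pf(z)$ shows that the ideals $\Ann(M_{e+1}/M_e)$ ascend. Say they equal $J$ for $e\geq a$. We show that $J$ is the unit ideal.

For $g\in J$ we have $g^2M_e\subseteq M_a$ for all $e$, by induction: if $z\in M_{e+1}$, then $f(gz)\in g^pM_e\subseteq M_a$, so $gz\in M_{a+1}$ and $g^2z\in M_a$. Hence a power of $J$ kills $X=(\bigcup_eM_e)/M_a$. If $J$ had a minimal prime $P$, the finitely generated Matlis dual $X^\vee$ would have finite length at $P$. But $X^\vee$ has a filtration with the infinitely many factors $(M_{e+1}/M_e)^\vee$, $e\geq a$. Each has annihilator $J$ and so is nonzero at $P$, a contradiction.
\end{proof}

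The following lemma lets us treat the graded and the complete case together. Its first half reflects the fact that $\cH$ is Eulerian \cite{MZ14}.

\begin{lemma}\label{lem:graded}
In the graded case, every $D$-submodule of $\cH$ is graded, and so is every submodule $V\subseteq H$ with $V=Rf(V)$.
\end{lemma}

\begin{proof}
Let $z$ be an element of the submodule, fix $j\in\mathbb Z$, and write $z=\sum r_if^e(z_i)$, with $z_i\in V$ in the second case. Let $\epsilon\in D$ be the projection of $R$ onto the degrees congruent to $j$ modulo $q$. Since $f^e$ multiplies degrees by $q$, the part of $z$ in these degrees is $\sum\epsilon(r_i)f^e(z_i)$. This element lies in the submodule; in the first case it is $\epsilon(z)$. For $q\gg0$ it is the component of $z$ of degree $j$.
\end{proof}

\subsection*{Local duality}
The $j$-th term of the minimal injective resolution of $R$ is the direct sum of the injective hulls $E(R/P)$ over the primes of height $j$. Its $I$-torsion subcomplex therefore starts in degree $h$, and $\Ext^h_R(R/I^{[q]},R)=\Ann_{\cH}I^{[q]}$. In particular $\omega=\Ann_{\cH}I$ is the canonical module of $A$. By flatness $F^e(\omega)=\Ann_{\cH}I^{[q]}$, so
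\begin{equation}\label{eq:root}
\omega\subseteq F(\omega)\subseteq F^2(\omega)\subseteq\cdots,\qquad\cH=\bigcup_eF^e(\omega).
\end{equation}
The same complex shows that
\begin{equation}\label{eq:generic}
\cH\subseteq\bigoplus_{i=1}^cE(R/P_i),\qquad\cH_{P_i}=E(R/P_i).
\end{equation}
Since $I$ is radical, $\omega_{P_i}$ is the socle of the $R_{P_i}$-module $\cH_{P_i}$.

Local duality identifies $H$ with $\Hom_R(\omega,E)$. It is given by the Yoneda pairing, so it is natural and commutes with flat base change. Consequently
\begin{equation}\label{eq:frob}
f^e(\eta)=F^e(\eta)|_\omega\qquad\text{for }\eta\in H.
\end{equation}
Indeed, the map $F^e(\eta)$ corresponds to $1\otimes\eta\in F^e(H)=\lc^d_\m(R/I^{[q]})$. The projection $R/I^{[q]}\to A$ sends this class to $f^e(\eta)$, and on $\Ext$ it induces the inclusion $\omega\subseteq F^e(\omega)$ (cf.\ \cite[Example 4.8]{Lyu97}).

For a subset of $\omega$ or of $H$, we write $\perp$ for its orthogonal under the pairing $\omega\times H\to E$. By Matlis duality, $W^{\perp\perp}=W$ and $V^{\perp\perp}=V$ for all submodules $W\subseteq\omega$ and $V\subseteq H$, assumed graded in the graded case.

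\begin{lemma}\label{lem:duality}
Let $W\subseteq\omega$ be a submodule, graded in the graded case. Then
\[
\omega\cap F^e(W)=\big(f^e(W^\perp)\big)^\perp\qquad\text{for all }e\geq0.
\]
In particular, $W\subseteq F(W)$ if and only if $W^\perp$ is $f$-stable.
\end{lemma}

\begin{proof}
By flat base change, $\Hom_R(F^e(\omega/W),E)=F^e(\Hom_R(\omega/W,E))$ is generated by the maps $F^e(\eta)$ with $\eta\in W^\perp$. Maps to $E$ separate the elements of $F^e(\omega/W)$. Hence an element of $F^e(\omega)$ lies in $F^e(W)$ exactly when all these $F^e(\eta)$ kill it. Now apply \eqref{eq:frob}.
\end{proof}

Formulas \eqref{eq:root} and \eqref{eq:frob} and Lemma \ref{lem:duality} hold, with the same proofs, for any ideal of height $h$ in any regular local ring of characteristic $p$. There $E$ and $H$ stand for the top local cohomology modules of the ring and of its quotient.

\subsection*{Tight closure and $F$-singularities}
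The submodule $0^*_H$ consists of the $\eta\in H$ for which some $g$ outside the minimal primes satisfies $gf^e(\eta)=0$ for all $e\gg0$. The same definition applies to the top local cohomology of a local ring. The only property of $F$-rational local rings that we use is that this submodule is zero. The only consequence of $F$-purity of $A$ that we use is that $f$ is injective on $H$. The ring $A$ is \emph{quasi-Gorenstein} if $\omega\cong A$.

\section{The length formula for an isolated non-$F$-rational point}\label{sec:isolated}

\noindent\textbf{Notation}: In this section $A_P$ is $F$-rational for all primes $P\neq\m$ of $A$. By a \emph{parameter} we mean an element of $\m$ outside $P_1\cup\dots\cup P_c$, homogeneous in the graded case. Since $d\geq1$, prime avoidance gives a parameter in every (homogeneous) ideal that lies in no $P_i$.

Let $K$ be the perfect closure of $k$, let $S=K[[x_1,\dots,x_n]]$, and write $M'=S\otimes_RM$. This functor is exact, commutes with $F$, and kills no nonzero (graded) module. The modules $\cH'$, $\omega'$, $H'$, $E'$ are those attached to the ideal $IS$ of $S$, so Lemma \ref{lem:duality} applies to them. We have $H'=K\otimes_kH$, with $f(\lambda\otimes\eta)=\lambda^p\otimes f(\eta)$. Thus every element of $H'$ is carried into $H$ by some power of $f$, and $H_s\subseteq f^e(H')$ for all $e$. Using Lemma \ref{lem:HSL}, we fix $a$ such that $f^a$ kills all nilpotent elements of $H'$.

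The $F$-rationality hypothesis enters only through the first lemma.

\begin{lemma}\label{lem:finite}
For every parameter $g$, the set
\[
T(g)=\{\eta\in H\mid gf^e(\eta)=0\text{ for all }e\geq0\}
\]
is an $f$-stable submodule of $0^*_H$ of finite length.
\end{lemma}

\begin{proof}
By its definition $T(g)$ is an $f$-stable submodule of $0^*_H$, graded in the graded case. Put $W=T(g)^\perp$. Then $g\omega\subseteq W$, and $W\subseteq F(W)$ by Lemma \ref{lem:duality}. Localize these inclusions at a prime $P\neq\m$ containing $I$. By Lemma \ref{lem:duality} over $R_P$, the orthogonal $(W_P)^\perp$ is an $f$-stable submodule of the top local cohomology of $A_P$. It is killed by $g$, so it lies in the tight closure of zero, which vanishes. Hence $W_P=\omega_P$. Therefore $\omega/W$ has finite length, and so does its Matlis dual $T(g)$.
\end{proof}

\begin{lemma}\label{lem:key}
\leavevmode
\begin{enumerate}
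\item Let $g$ be a parameter. For all $e\gg0$, every $\xi\in H'$ with $gf^e(\xi)=0$ satisfies $f^a(\xi)\in K\otimes_kH_s$.
\item The space $H_s$ equals $(0^*_H)_s$, is spanned by $f(H_s)$, and has finite dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $T=T(g^{p^a})$. We prove the stronger conclusion $f^a(\xi)\in K\otimes_kT_s$. Consider the $S$-submodules
\[
Z_e=\{\xi\in H'\mid gf^e(\xi)\text{ is nilpotent}\}.
\]
They descend, because $f(gf^e(\xi))$ is a multiple of $gf^{e+1}(\xi)$. As $H'$ is Artinian, $Z_e=\bigcap_{j\geq0}Z_j$ for $e\gg0$.

Let $\xi$ lie in this intersection. Then $g^{p^a}f^j(\xi)=0$ for all $j\geq a$. Large iterates of $\xi$ lie in $H$, hence in $T$. Since $T$ has finite length, $f^j(\xi)\in T_s$ for some $j$. The map $f$ is surjective on $K\otimes_kT_s$, so $f^j(\xi)=f^j(\zeta)$ with $\zeta\in K\otimes_kT_s$. Then $\xi-\zeta$ is nilpotent, and $f^a(\xi)=f^a(\zeta)\in K\otimes_kT_s$.

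(2) Given $\eta\in H_s$, choose a parameter $g$ that kills $\eta$, and write $\eta=f^e(\xi)$ with $\xi\in H'$ and $e\gg0$. By the proof of (1), $\eta\in H\cap(K\otimes_kT_s)=T_s$. So $H_s$ is the union of the spaces $T_s$ as $g$ varies, which gives the first two assertions. Each $T$ has finite length, so the elements of $\m T$ are nilpotent. Hence $\m^{[p^a]}$ kills $f^a(T)$, and with it $T_s$. Thus $H_s$ lies in $\Ann_H\m^{[p^a]}$, which has finite length.
\end{proof}

\begin{theorem}\label{thm:isolated}
Let $\sigma=\dim_kH_s=\dim_k(0^*_H)_s$. There is an exact sequence of $D$-modules
\[
0\to L_1\oplus\dots\oplus L_c\to\cH\xrightarrow{\ \Phi\ }E^\sigma\to0
\]
in which each $L_i$ is an $F$-submodule of $\cH$ and is simple over $D$. In particular $l_D(\cH)=c+\sigma$. If $k$ is separably closed, all five lengths in \eqref{eq:lengths} equal $c+\sigma$.
\end{theorem}

\begin{proof}
Put $\tau=(H_s)^\perp\subseteq\omega$.

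\begin{claim}\label{claim:quotient}
There is a $D$-linear surjection $\Phi\colon\cH\to E^\sigma$ whose kernel is the ascending union $L=\bigcup_eF^e(\tau)$.
\end{claim}

\begin{proof}[Proof of Claim]
Regard a basis $\eta_1,\dots,\eta_\sigma$ of $H_s$ as a column vector, that is, as a map $\eta\colon\omega\to E^\sigma$ with kernel $\tau$. By Lemma \ref{lem:key}(2), $f(\eta)$ is also a basis, so $\eta=Bf(\eta)$ for some $B\in\mathrm{GL}_\sigma(k)$. By \eqref{eq:frob} this says that $B\,F(\eta)$ extends $\eta$. Applying $F^e$, we see that $B^{[q]}F^{e+1}(\eta)$ extends $F^e(\eta)$, where $B^{[q]}$ is the entrywise $q$-th power. Hence the maps
\[
BB^{[p]}\cdots B^{[p^{e-1}]}\,F^e(\eta)\colon F^e(\omega)\to E^\sigma,
\]
whose kernels are the $F^e(\tau)$, glue to a map $\Phi$ on $\cH$ with kernel $L$.

An operator in $D$ commutes with matrices over $k$, and by \eqref{eq:action} it commutes with $F^e(\eta)$ for $e\gg0$. So $\Phi$ is $D$-linear. Recall that $E$ is simple and $\Hom_D(E,E)=k$. If $\Phi$ were not surjective, its components would therefore satisfy a nontrivial linear relation over $k$. This is impossible, since they restrict to $\eta_1,\dots,\eta_\sigma$ on $\omega$.
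\end{proof}

\begin{claim}\label{claim:minimal}
If $N\subseteq\cH$ is a $D$-submodule with $N_{P_i}\neq0$ for all $i$, then $L\subseteq N$.
\end{claim}

\begin{proof}[Proof of Claim]
In the graded case $N$ and $L$ are graded, by Lemma \ref{lem:graded}. Each $N_{P_i}$ contains the socle $\omega_{P_i}$ of $\cH_{P_i}$, so $g\omega\subseteq N$ for some parameter $g$. Fix $e\geq a$ large enough for Lemma \ref{lem:key}(1).

Let $z\in g\omega$. Its image $1\otimes z$ lies in $F^e(\omega')$. As $K$ is perfect, the monomials $x^\alpha$ with $0\leq\alpha_i<q$ generate $S$ over $S^q$, so we can write
\[
1\otimes z=\sum_\alpha x^\alpha f^e(w_\alpha),\qquad w_\alpha\in\omega'.
\]
The operator $\pi_\alpha$ of $S$ extends that of $R$. Hence \eqref{eq:action} gives $f^e(w_\alpha)=1\otimes\pi_\alpha(z)\in N'$. Let $W\subseteq\omega'$ be the submodule generated by the $w_\alpha$, for all $z$ and $\alpha$. Then
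\[
g\omega'\subseteq F^e(W)\subseteq N'.
\]

By Lemma \ref{lem:duality}, the first inclusion means that $gf^e(W^\perp)=0$. By Lemma \ref{lem:key}(1), $f^a(W^\perp)$ lies in $K\otimes_kH_s$, which is orthogonal to $\tau'$. Using Lemma \ref{lem:duality} again, we get $\tau'\subseteq F^a(W)$. Therefore
\[
F^{e-a}(\tau')\subseteq F^e(W)\subseteq N'.
\]
This holds for all $e\gg0$, so $L'\subseteq N'$, and hence $L\subseteq N$.
\end{proof}

With respect to the embedding \eqref{eq:generic}, put $L_i=L\cap E(R/P_i)$. This is the $P_i$-power torsion of the $F$-submodule $L$, so it is an $F$-submodule by flatness. It is nonzero, because $\cH/L\cong E^\sigma$ vanishes at $P_i$.

Choose any nonzero $D$-submodules $N_i\subseteq L_i$. Claim \ref{claim:minimal} gives
\[
L\subseteq N_1\oplus\dots\oplus N_c\subseteq L_1\oplus\dots\oplus L_c\subseteq L.
\]
So $N_i=L_i$ for all $i$. Thus the $L_i$ are simple and $L$ is their direct sum. This proves the exact sequence and the formula for $l_D(\cH)$.

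Finally let $k$ be separably closed. Then $H_s$ has a basis fixed by $f$, by the following classical argument. For a row vector $v\in k^\sigma$, the element $v\eta$ is fixed exactly when $v^{[p]}=vB$. These equations define a $k$-algebra of dimension $p^\sigma$, which is \'etale because $B$ is invertible. So the fixed elements form an $\mathbb F_p$-space of dimension $\sigma$. A basis of this space is independent over $k$: otherwise, take a shortest relation, scale one coefficient to $1$, and subtract its image under $f$.

Use such a basis in Claim \ref{claim:quotient}, so that $B=1$. The common kernel of the first $j$ components of $\Phi$ is then the ascending union $\bigcup_eF^e(\ker\eta_1\cap\dots\cap\ker\eta_j)$, which is an $F$-submodule. These kernels and the partial sums of the $L_i$ form a chain of $F$-submodules of length $c+\sigma$. So equality holds throughout \eqref{eq:lengths}.
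\end{proof}

\begin{example}
Let $R=k[x,y]$ and $I=(xy)$. Then $\omega$ is generated by the class of $1/xy$ in $\cH=R_{xy}/R$, and $H_s$ is spanned by the map sending it to the class of $1/xy$ in $E$. The map $\Phi$ is the projection $R_{xy}/R\to R_{xy}/(R_x+R_y)$, and its kernel is $R_x/R\oplus R_y/R$.
\end{example}

\section{The $F$-module length in the $F$-pure quasi-Gorenstein case}\label{sec:Fpure}

\noindent\textbf{Notation}: In this section $A$ is $F$-pure and quasi-Gorenstein, and ``special'' refers to $H$. We fix a generator $w$ of $\omega\cong A$. Then $H$ is the injective hull of $k$ over $A$, and $V^\perp=(\Ann_AV)w$ for every submodule $V\subseteq H$.

The second assertion of the next lemma, and its proof, go back to \cite{Sha07} and \cite{EH08}.

\begin{lemma}\label{lem:special}
Let $V\subseteq H$ be an $f$-stable submodule. Then $V=Rf(V)$, and $\Ann_AV$ is an intersection of special primes.
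\end{lemma}

\begin{proof}
Let $r$ lie in the $\m$-adic completion $\widehat A$. Since $f$ is injective and $f(rV)=r^pf(V)$,
\begin{equation}\label{eq:ann}
r^pf(V)=0\quad\Longrightarrow\quad rV=0.
\end{equation}
So $V$ and its submodule $Rf(V)$ have the same annihilator in $\widehat A$. By Matlis duality they are equal.

Since $f(V)\subseteq V$, \eqref{eq:ann} also shows that $J=\Ann_AV$ is radical. Each minimal prime of $J$ therefore has the form $(J:r)=\Ann_A(rV)$ with $r\in A$. It is special because $rV$ is $f$-stable.
\end{proof}

For Gorenstein rings, a form of the following correspondence appears in \cite[\S5.2]{KMSZ18}; compare also \cite[Corollary 2.6]{Lyu97}. The chain of ideals at the end of the proof is the one used in \cite[Theorem 5.1]{KMSZ18}.

\begin{theorem}\label{thm:Fpure}
The rule $N\cap\omega=Jw$ defines an order isomorphism between the $F$-submodules $N$ of $\cH$ and the special ideals $J$. Moreover, $l_{F_R}(\cH)$ equals the number of special primes.
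\end{theorem}

\begin{proof}
Let $N$ be an $F$-submodule and put $W=N\cap\omega=Jw$. In the graded case $W$ is graded, by Lemma \ref{lem:graded}. We have $F^e(W)=N\cap F^e(\omega)$. Hence $W\subseteq F(W)$, and $N=\bigcup_eF^e(W)$ is determined by $J$. By Lemma \ref{lem:duality}, $W^\perp$ is $f$-stable. Its annihilator is $J$, so $J$ is special.

Conversely, let $J=\Ann_AV$ with $V$ an $f$-stable submodule, and put $W=Jw=V^\perp$. By Lemma \ref{lem:special}, $V=Rf(V)$. In particular $V$ is graded in the graded case, so $W^\perp=V$. Lemma \ref{lem:duality} now gives
\[
\omega\cap F^e(W)=\big(f^e(V)\big)^\perp=V^\perp=W\qquad\text{for all }e.
\]
So the $F^e(W)$ ascend, and their union is an $F$-submodule that meets $\omega$ in $Jw$. Both constructions preserve inclusions, which proves the first assertion.

Thus $l_{F_R}(\cH)$ is the supremum of the lengths of chains of special ideals. By Lemma \ref{lem:special}, a special ideal is determined by the set of special primes containing it. So the length of a chain is at most the number of special primes. On the other hand, any distinct special primes $Q_1,\dots,Q_m$ can be numbered so that $Q_i\not\subseteq Q_j$ for $i<j$. Then
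\[
A\supsetneq Q_1\supsetneq Q_1\cap Q_2\supsetneq\dots\supsetneq Q_1\cap\dots\cap Q_m
\]
is a chain of length $m$. Its terms are special, since sums of $f$-stable submodules are $f$-stable.
\end{proof}

\begin{remark}
The two numbers in Theorem \ref{thm:Fpure} are known to be finite, the first by \cite[Theorem 3.2]{Lyu97} and the second by \cite{Sha07} and \cite{EH08}. Neither fact is needed to prove that they are equal.
\end{remark}

\end{document}
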